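\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{firstthm}{Theorem~\ref{thm:normalizer}}
\newtheorem*{secondthm}{Theorem~\ref{thm:isometry}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}

\title[Short proofs on normalizers and isometry groups]{Short proofs of two theorems on normalizers of arithmetic hyperbolic lattices}
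\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belolipetsky and Cheetham-West showed that a torsion-free arithmetic lattice in $\PO(3,1)$, or one of the simplest type in $\PO(n,1)$, is the normalizer of arbitrarily deep subgroups of finite index. We give a short proof that applies omnipotence once and needs no induction over maximal lattices, no Dehn filling and no counting of geodesics. It also allows torsion. We then reprove, without subgroup growth, their theorem that every finite group is the isometry group of an arithmetic hyperbolic $n$-manifold. The manifold can be found in the commensurability class of any large lattice.
\end{abstract}

\maketitle

\section{Introduction}

Let $H=\PO(n,1)=\Isom(\calH^n)$, $n\ge2$. If a lattice $\Lambda<H$ is non-arithmetic, the normalizers of its finite-index subgroups all lie in one lattice, the commensurator of $\Lambda$. Agol, Cheetham-West and Minsky \cite{ACM} used this fact to realize lattices as normalizers, and Belolipetsky and Lubotzky \cite{BL} used it to realize finite groups as isometry groups. Belolipetsky and Cheetham-West \cite{BC} recently extended both results to arithmetic lattices, whose commensurators are not discrete. We give simpler proofs of these two extensions.

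In Section~\ref{sec:normalizers} we prove the main theorem of \cite{BC} in the following form.

\begin{firstthm}
Let $\Lambda$ be a lattice in $\PO(3,1)$ or an arithmetic lattice of the simplest type in $\PO(n,1)$, $n\ge2$. Every finite-index subgroup $\Delta<\Lambda$ contains a finite-index subgroup $\Theta$ with $N_H(\Theta)=\Lambda$.
\end{firstthm}

For torsion-free arithmetic $\Lambda$ this is \cite[Theorem~3.3]{BC}, where $N_H(\Theta)$ is written $\Aut(\Theta)$. The statement above includes all lattices in $\PSL(2,\bbC)$, with or without torsion.

The underlying mechanism is due to \cite{ACM}: an isometry $g$ cannot normalize $\Theta$ if two elements $\gamma$ and $g\gamma g^{-1}$ have different orders modulo $\Theta$, and orders can be prescribed by omnipotence. The idea of using the finiteness of the set of lattices above $\Lambda$ is due to \cite{BC}. The proof there treats the maximal lattices one after another. Each step requires a geodesic with a free orbit under a group of isometries, which comes from asymptotic counts of closed geodesics and common perpendiculars. A virtually special Dehn filling is then used to retain what the earlier steps achieved.

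We work with single cosets $\Lambda g$ in place of maximal lattices. For each coset it suffices to find one closed geodesic that $g$ moves, and an elementary limiting argument provides it. No compatibility between the choices is needed: we label the geodesics by distinct primes and realize all the labels in one finite quotient. The finiteness of the set of cosets follows from the Kazhdan--Margulis theorem by compactness, without volume formulas or Mostow--Prasad rigidity. Two deep inputs of \cite{BC} remain, namely virtual specialness and Shepherd's omnipotence theorem.

Call a group \emph{large} if some finite-index subgroup maps onto a non-abelian free group. In Section~\ref{sec:isometries} the same compactness argument gives:

\begin{secondthm}
Let $\Lambda<H$ be a large lattice and $G$ a finite group. There are infinitely many hyperbolic manifolds $\calM$ commensurable with $\Lambda\backslash\calH^n$ such that $\Isom(\calM)\cong G$.
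\end{secondthm}

Arithmetic lattices of the simplest type are large \cite{Lub}, so this contains the second main result of \cite{BC}, Theorem~4.1 there. As in \cite{BL,BC}, we pull back a subgroup of a virtually free quotient. An explicit construction replaces the subgroup counting of those papers, and we use neither strong approximation nor the classification of maximal arithmetic subgroups.

Section~\ref{sec:prelims} states the results we quote and proves two lemmas. The proof of Theorem~\ref{thm:normalizer} is completed in Section~\ref{sec:normalizers}. Section~\ref{sec:isometries} depends only on \S\ref{sec:lattices} and Proposition~\ref{prop:finite}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Lattices.}\label{sec:lattices}
Take a quadratic form over a totally real number field that has signature $(n,1)$ at one real place and is definite at the others. Its integral automorphisms give a lattice in $H$. The lattices commensurable with these are the \emph{arithmetic lattices of the simplest type}.

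We call $a\in H$ \emph{hyperbolic} if its translation length is positive, and write $a^+,a^-\in\partial\calH^n$ for its attracting and repelling fixed points. An \emph{axis} of a lattice is the unoriented axis of one of its hyperbolic elements. A lattice and its finite-index subgroups have the same axes. We use the following standard properties of a lattice $\Gamma<H$.
\begin{enumerate}
\item[(a)] The pairs of endpoints of axes are dense in $\partial\calH^n\times\partial\calH^n$. Two axes with a common endpoint coincide.
\item[(b)] The axes of the hyperbolic elements of a given translation length form finitely many $\Gamma$-orbits.
\item[(c)] Every $\Gamma$-orbit in $\partial\calH^n$ is dense. Every non-trivial normal subgroup of $\Gamma$ has full limit set, and so contains a hyperbolic element.
\item[(d)] The group $\Gamma$ is finitely generated and has finitely many conjugacy classes of elements of finite order.
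\item[(e)] The covolume of $\Gamma$ is bounded below by a positive constant depending only on $n$ \cite{KM}. Hence $\Gamma$ has bounded index in the lattices containing it.
\end{enumerate}

\subsection{Omnipotence.}
A subgroup $K$ of a group $R$ is a \emph{virtual retract} if it is a retract of a finite-index subgroup of $R$. This property passes to finite-index subgroups of $K$. All right-angled Artin groups below are finitely generated; recall that they are torsion-free.

\begin{theorem}\label{thm:special}
Let $\Lambda$ be a lattice in $\PO(3,1)$ or an arithmetic lattice of the simplest type in $\PO(n,1)$. Then some finite-index subgroup of $\Lambda$ embeds as a virtual retract in a right-angled Artin group.
\end{theorem}

Fundamental groups of compact special cube complexes are such virtual retracts by Haglund and Wise \cite{HW}. Given this, the theorem is due to Agol and Wise \cite{Agol,Wise} for $n=3$ and to Bergeron, Haglund and Wise \cite{BHW} for the simplest type. For the non-cocompact case in this form, see also the proof of \cite[Theorem~1.2]{CRZ} and the references there.

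A set of elements of infinite order is \emph{independent} if no two of them have conjugate non-zero powers. An element $u$ of a group acting on a $\mathrm{CAT}(0)$ cube complex is \emph{convex} if $\langle u\rangle$ acts cocompactly on some convex subcomplex.

\begin{theorem}[{Shepherd \cite[Theorem~1.2]{Shep}}]\label{thm:shepherd}
Let $u_1,\dots,u_m$ be independent convex elements in the fundamental group of a compact special cube complex. There is an integer $\kappa\ge1$ such that, for all positive integers $N_1,\dots,N_m$, the group has a finite quotient in which each $u_i$ has order $\kappa N_i$.
\end{theorem}

This applies to the finite-index subgroups of a right-angled Artin group $R$, acting on the universal cover of the Salvetti complex. Every non-trivial element of $R$ is a product of pairwise commuting, independent, convex elements, its \emph{pure factors}. Indeed, conjugate it to a cyclically reduced word and split the word according to the join decomposition of its support. The factors have disjoint supports, so they are independent. The non-zero powers of a factor have cyclic centralizer in the subgroup generated by its support \cite{Ser}, and this implies convexity (\cite{WW}; see \cite[Section~1]{Shep}).

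We need omnipotence only in the weak form below. When $K$ is itself compact special, it is immediate from Theorem~\ref{thm:shepherd}. The pure factors serve only to pass to retracts.

\begin{lemma}\label{lem:primes}
Let $K<H$ be a lattice that embeds as a virtual retract in a right-angled Artin group, and let $S\subset K$ be a finite set of hyperbolic elements. There is a constant $c$ with the following property. Assign to each $\gamma\in S$ a prime $p(\gamma)>c$ that depends only on the $K$-orbit of the axis of $\gamma$. Then $K$ has a finite quotient in which, for every $\gamma\in S$, the largest prime dividing the order of $\gamma$ is $p(\gamma)$.
\end{lemma}

\begin{proof}
Let $\rho\colon K'\to K$ be a retraction, where $K'$ has finite index in the Artin group. Since $K$ is torsion-free, the stabilizer in $K$ of an axis is infinite cyclic. At the cost of increasing $c$, we may replace elements of $S$ by conjugates, roots or non-zero powers. So we may assume that their axes lie in distinct $K$-orbits and that all their pure factors lie in $K'$.

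If $u$ is a pure factor of $\gamma\in S$, then $\rho(u)$ commutes with $\gamma$ and so preserves its axis. As $\rho(\gamma)=\gamma$, some factor $u_\gamma$ has $\rho(u_\gamma)\ne1$. Applying $\rho$ shows that $u_\gamma$ is independent in $K'$ of each factor of each other element of $S$. It is also independent of the other factors of $\gamma$.

Extend $\{u_\gamma:\gamma\in S\}$ to a maximal independent subset of the set of all these factors. Use Theorem~\ref{thm:shepherd} to give each $u_\gamma$ the order $\kappa p(\gamma)$ and the other members the order $\kappa$. By maximality, every factor other than the $u_\gamma$ then has order at most some constant $c\ge\kappa$ that does not depend on the primes. Since the factors of $\gamma$ commute, the image of $K$ is the required quotient.
\end{proof}

\subsection{Moving a closed geodesic.}
The next lemma is a weaker relative of \cite[Lemma~3.2]{ACM} and of the results of Minasyan and Osin \cite{MO} on commensurating automorphisms. We prove it directly, by a standard closing argument.

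\begin{lemma}\label{lem:axis}
Let $\Lambda<\Gamma$ be lattices in $H$ and let $g\in\Gamma\smallsetminus\Lambda$. There is an axis $L$ of $\Lambda$ such that $gL$ is not a $\Lambda$-translate of $L$.
\end{lemma}

\begin{proof}
The points of $\calH^n$ with trivial stabilizer in $\Gamma$ form a non-empty open set. By (a) there are hyperbolic $a,b\in\Lambda$ whose axes $\alpha,\beta$ are at positive distance, with the midpoint of their common perpendicular in this set. Hence
\begin{equation}\label{eq:rigid}
\text{only the identity of $\Gamma$ preserves the pair $\{\alpha,\beta\}$.}
\end{equation}
Consider the lines $\ell=(b^-,a^+)$ and $\ell'=(a^-,b^+)$ and the ideal quadrilateral $Q=\alpha\cup\ell\cup\beta\cup\ell'$. Its image in $\Lambda\backslash\calH^n$ is compact, because each end of $\ell$ and $\ell'$ is asymptotic to $\alpha$ or $\beta$. Thus $\Lambda Q$ is closed.

By north--south dynamics, a product of high positive powers of $a$ and $b$ is hyperbolic, with attracting point close to that of its first letter and repelling point close to that of its last letter. Let $L_N$ be the axis of $w_N=a^{2N}b^{2N}$. Applying this to $w_N$ and its conjugates $a^Nb^{2N}a^N$ and $b^Na^{2N}b^N$, we get
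\[
L_N\to\ell,\qquad a^{-N}L_N\to\alpha,\qquad b^NL_N\to\beta\qquad(N\to\infty).
\]
Fix $x\in\alpha$ and $y\in\beta$. Then $L_N$ passes within $o(1)$ of the three points
\[
b^{-N}y,\qquad a^Nx=a^{2N}(a^{-N}x),\qquad w_Nb^{-N}y=a^{2N}(b^Ny).
\]
The first two are within $o(1)$ of $\ell$, and the last two are within $o(1)$ of $a^{2N}\ell'$. The distance to a line is a convex function, so a fundamental segment for $w_N$ on $L_N$ stays within $o(1)$ of $\ell\cup a^{2N}\ell'$. Therefore $L_N$ lies in the $\varepsilon_N$-neighborhood of $\Lambda Q$, where $\varepsilon_N\to0$.

Suppose that $gL_N$ is a $\Lambda$-translate of $L_N$ for all large $N$. Then it lies in the same neighborhood, and in the limit $g\ell\subset\Lambda Q$. As $\Lambda Q$ is a countable union of lines, $h\ell$ is a side of $Q$ for some $h\in\Lambda g$. Each of the axes $h\alpha$ and $h\beta$ now shares an endpoint with $\alpha$ or $\beta$, so $h$ preserves $\{\alpha,\beta\}$ by (a). By \eqref{eq:rigid} we have $h=1$, which contradicts $g\notin\Lambda$.
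\end{proof}

\section{Normalizers of lattices}\label{sec:normalizers}

\begin{proposition}\label{prop:finite}
Let $M$ be a non-trivial normal subgroup of a lattice $\Lambda<H$. Then
\[
T=\{g\in H: gMg^{-1}\subset\Lambda\}
\]
is a finite union of cosets $\Lambda g$. In particular, $N_H(M)$ is a lattice containing $\Lambda$.
\end{proposition}

\begin{proof}
By (c), $M$ contains hyperbolic elements $a_0,\dots,a_n$ whose attracting points do not lie in the boundary of a hyperplane. An isometry commuting with all the $a_i$ fixes these points and is trivial. So any $g\in H$ is determined by the elements $ga_ig^{-1}$.

Let $x$ be a point on the axis of $a_0$. For $g\in T$, the point $gx$ lies on the axis of $ga_0g^{-1}\in\Lambda$, and by (b) all such axes project into one compact subset of $\Lambda\backslash\calH^n$. Hence $T=\Lambda(T\cap\Omega)$ for a compact set $\Omega\subset H$. As $g$ ranges over $T\cap\Omega$, the elements $ga_ig^{-1}$ stay in a bounded, and therefore finite, subset of $\Lambda$. Thus $T\cap\Omega$ is finite.
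\end{proof}

For finite-index subgroups of arithmetic lattices, McReynolds and Wen \cite{MW} give a polynomial bound on the number of these cosets. The following consequence goes back to Wang \cite{Wang}; compare \cite[Proposition~3.1]{BC}.

\begin{corollary}\label{cor:finite}
The union of all lattices containing a given lattice $\Lambda<H$ consists of finitely many cosets $\Lambda g$.
\end{corollary}

\begin{proof}
By (e), the index of $\Lambda$ in any such lattice $\Gamma$ is at most some fixed $d$, so $\gamma^{d!}\in\Lambda$ for all $\gamma\in\Gamma$. Hence every element of $\Gamma$ conjugates $M=\langle\lambda^{d!}:\lambda\in\Lambda\rangle$ into $\Lambda$, and Proposition~\ref{prop:finite} applies.
\end{proof}

\begin{theorem}\label{thm:normalizer}
Let $\Lambda$ be a lattice in $\PO(3,1)$ or an arithmetic lattice of the simplest type in $\PO(n,1)$, $n\ge2$. Every finite-index subgroup $\Delta<\Lambda$ contains a finite-index subgroup $\Theta$ with $N_H(\Theta)=\Lambda$.
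\end{theorem}

\begin{proof}
By Theorem~\ref{thm:special}, $\Delta$ contains a finite-index normal subgroup $K$ of $\Lambda$ that embeds as a virtual retract in a right-angled Artin group. Let $\Lambda g_1,\dots,\Lambda g_m$ be the cosets in Corollary~\ref{cor:finite} other than $\Lambda$. By Lemma~\ref{lem:axis}, for each $i$ there is a hyperbolic $\gamma_i\in\Lambda$ such that the axes of $\gamma_i$ and $\delta_i=g_i\gamma_ig_i^{-1}$ lie in different $\Lambda$-orbits. Replacing $\gamma_i$ by a power, we may assume that $\gamma_i,\delta_i\in K$.

Let $X\subset K$ be the set of all $\Lambda$-conjugates of the $\gamma_i$ and $\delta_i$. It is a finite union of conjugacy classes of $K$. Label the $\Lambda$-orbits of the axes of its elements by distinct large primes, and write $p(\gamma)$ for the label of the axis of $\gamma\in X$. Lemma~\ref{lem:primes}, applied to representatives of the classes, gives a homomorphism $q$ from $K$ to a finite group such that $p(\gamma)$ is the largest prime dividing the order of $q(\gamma)$, for all $\gamma\in X$. Put
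\[
\Theta=\bigcap_{\lambda\in\Lambda}\lambda^{-1}(\ker q)\lambda .
\]
This is a finite-index normal subgroup of $\Lambda$ contained in $\Delta$.

The order of $\gamma\in X$ modulo $\Theta$ is the least common multiple of the orders of the elements $q(\lambda\gamma\lambda^{-1})$, so its largest prime divisor is again $p(\gamma)$. Since $p(\gamma_i)\ne p(\delta_i)$, the elements $\gamma_i$ and $g_i\gamma_ig_i^{-1}$ have different orders modulo $\Theta$. Thus no $g_i$ normalizes $\Theta$. But $N_H(\Theta)$ is a lattice containing $\Lambda$, and every such lattice other than $\Lambda$ contains some $g_i$. Hence $N_H(\Theta)=\Lambda$.
\end{proof}

\begin{remark}
The proof applies to any lattice that satisfies the conclusion of Theorem~\ref{thm:special}. Shrinking $\Delta$ gives infinitely many subgroups $\Theta$. If $\Lambda$ preserves orientation, it is also the normalizer of $\Theta$ in $\Isom^+(\calH^n)$.
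\end{remark}

\section{Isometry groups of hyperbolic \texorpdfstring{$n$}{n}-manifolds}\label{sec:isometries}

\begin{theorem}\label{thm:isometry}
Let $\Lambda<H$ be a large lattice and $G$ a finite group. There are infinitely many hyperbolic manifolds $\calM$ commensurable with $\Lambda\backslash\calH^n$ such that $\Isom(\calM)\cong G$.
\end{theorem}

We keep the division, introduced in \cite{BL}, into a statement about virtually free groups and its realization by lattices. A finitely generated virtually free group has a largest finite normal subgroup $E$, which is a source of unwanted symmetries. In \cite{BL,BC} it is absorbed into the fundamental group of the manifold, and congruence quotients are needed to exclude torsion. Here we make $E$ centerless and take the graph of a homomorphism onto $E$.

\medskip\noindent\textbf{The algebraic result.}

\begin{proposition}\label{prop:algebra}
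Let $F$ be a free normal subgroup of finite index and finite rank $r\ge2$ in a group $W$. Suppose that the largest finite normal subgroup $E$ of $W$ has trivial center. For every finite group $G$ there are subgroups $A<EF=E\times F$ of arbitrarily large finite index with $A\cap E=1$ and $N_W(A)/A\cong G$.
\end{proposition}

\begin{proof}
The centralizer of $F$ in $W$ is finite and normal, so it equals $E$. Thus the finite group $W/EF$ embeds in $\Out(F)$. The kernel of $\Out(F)\to\GL_r(\bbZ)$ is torsion-free \cite{BT}, so $W/EF$ acts faithfully on $\Hom(F,\bbQ)$. Avoiding finitely many proper subspaces, we find an epimorphism $\varphi\colon F\to\bbZ$ with trivial stabilizer in $W/EF$. For every large prime $p$, its reduction modulo $p-1$ also has trivial stabilizer.

Choose a basis $x_1,\dots,x_r$ of $F$ with $\varphi(x_1)=1$ and $\varphi(x_j)=0$ for $j\ge2$, and a generator $t$ of $\bbF_p^\times$. Let $F$ act on $\bbF_p$ by
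\[
x_1\cdot z=tz,\qquad x_j\cdot z=z+1\quad(j\ge2).
\]
Then $F$ maps onto the affine group of $\bbF_p$, and $x\in F$ has multiplier $t^{\varphi(x)}$. The stabilizer $P<F$ of $0$ has index $p$ and is not normal, so $N_F(P)=P$.

If $w\in W$ normalizes $P$, then it normalizes the kernel of the action and induces an automorphism of the affine group. Every automorphism preserves multipliers, because the multiplier of an element is the exponent by which it acts on the unique subgroup of order $p$. So $w$ fixes $\varphi$ modulo $p-1$, and $w\in EF$. This shows that $N_W(P)=E\times P$.

The free group $P$ has rank $1+p(r-1)$, so for large $p$ there is an epimorphism $(\sigma,\psi)\colon P\to G\times E$. Put $P_0=\ker\sigma$; then $\psi(P_0)=E$. If $P_0$ were normal in $F$, it would act trivially on $\bbF_p$, and $G\cong P/P_0$ would map onto $\bbF_p^\times$. Hence $N_F(P_0)=P$ once $p-1>|G|$. Define
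\[
A=\{\psi(x)x:x\in P_0\},\qquad A^+=\{\psi(x)x:x\in P\}.
\]
Then $A\cap E=1$, $A\trianglelefteq A^+$ and $A^+/A\cong G$.

An element normalizing $A$ normalizes $EA\cap F=P_0$, and therefore $N_F(P_0)=P$. So $N_W(A)\subset E\times P=EA^+$. If $e\in E$ normalizes $A$, then $[e,A]\subset E\cap A=1$, so $e$ centralizes $\psi(P_0)=E$ and is trivial. Thus $N_W(A)=A^+$. The index of $A$ is finite and tends to infinity with $p$.
\end{proof}

\medskip\noindent\textbf{The geometric realization.}

\begin{proposition}\label{prop:geometry}
Every large lattice $\Lambda<H$ is commensurable with a lattice $\Gamma$ that has an infinite torsion-free normal subgroup $M$ such that:
\begin{enumerate}
\item[(i)] $N_H(M)=\Gamma$;
\item[(ii)] $\Gamma/M$ is virtually a non-abelian free group, and its largest finite normal subgroup has trivial center.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the lattices $\Gamma$ commensurable with $\Lambda$ that have an infinite normal subgroup $C$ with $\Gamma/C$ virtually non-abelian free. They exist, since a finite-index subgroup of $\Lambda$ maps onto $F_3$ and hence onto $F_2$ with infinite kernel. By (e) we may take $\Gamma$ maximal among them. Enlarge $C$ so that $\Gamma/C$ has no non-trivial finite normal subgroup.

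Let $M\trianglelefteq\Gamma$ have finite index in $C$. By Proposition~\ref{prop:finite}, $N_H(M)$ is a lattice of the same kind containing $\Gamma$, which gives (i). The largest finite normal subgroup of $\Gamma/M$ is $C/M$. It remains to choose $M$ torsion-free with $C/M$ centerless.

Let $t_1,\dots,t_k$ represent the $\Gamma$-conjugacy classes of elements of prime order in $C$. By (c), the normal closure of $t_i$ in $\Gamma$ contains an element $u_i$ of infinite order. By Platonov's theorem \cite[Theorem~4.7]{Weh}, a finitely generated linear group in characteristic zero is virtually residually a finite $l$-group for all but finitely many primes $l$. Using two such primes, we find a finite-index subgroup $K\trianglelefteq\Gamma$ modulo which the order of every $u_i$ is divisible by both.

Define $M$ by letting $M/(C\cap K)$ be the last term of the upper central series of the finite group $C/(C\cap K)$. Then $M\trianglelefteq\Gamma$ and $C/M$ is centerless. If $M$ had torsion, it would contain some $t_i$. All $\Gamma$-conjugates of $t_i$ would map into one Sylow subgroup of the nilpotent group $M/(C\cap K)$. So would $u_i$, contrary to the choice of $K$.
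\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isometry}]
Take $\Gamma$ and $M$ from Proposition~\ref{prop:geometry}, and let $E$ be the largest finite normal subgroup of $W=\Gamma/M$. By Proposition~\ref{prop:finite}, the subgroups $gMg^{-1}$, $g\in H$, that lie in $\Gamma$ form finitely many $\Gamma$-conjugacy classes. So there is a finite set $Y\subset W\smallsetminus\{1\}$ such that the image in $W$ of each of these subgroups either is trivial or contains a conjugate of an element of $Y$.

As $W$ is residually finite, it has a free normal subgroup $F$ of finite index with $EF\cap Y\subset E$. Let $A$ be given by Proposition~\ref{prop:algebra}. Since $A<EF$ and $A\cap E=1$, the group $A$ is free and contains no conjugate of an element of $Y$. Its preimage $B<\Gamma$ is a torsion-free lattice.

If $g\in N_H(B)$, then $gMg^{-1}\subset B$. The image of $gMg^{-1}$ in $W$ lies in $A$ and must therefore be trivial. Thus $gMg^{-1}\subset M$. The same holds for $g^{-1}$, so $g\in N_H(M)=\Gamma$. Consequently
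\[
\Isom(B\backslash\calH^n)\cong N_H(B)/B\cong N_W(A)/A\cong G.
\]
The volumes of these manifolds are unbounded, so there are infinitely many of them.
\end{proof}

\begin{remark}
Every lattice in $\PO(3,1)$ is large \cite{Agol,CLR}. Hence every finite group is an isometry group in every commensurability class of finite-volume hyperbolic $3$-manifolds. This settles the case $n=3$ of the problem on arithmetic manifolds of types~II and~III raised in \cite[Remark~4.4]{BC}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{ACM} I.~Agol, T.~Cheetham-West and Y.~Minsky, \emph{Simply transitive geodesics and omnipotence of lattices in $\PSL(2,\bbC)$}, arXiv:2409.08418.

\bibitem{BT} G.~Baumslag and T.~Taylor, \emph{The centre of groups with one defining relator}, Math. Ann. 175 (1968), 315--319.

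\bibitem{BC} M.~Belolipetsky and T.~Cheetham-West, \emph{Normalizers of lattices and isometry groups of arithmetic hyperbolic manifolds}, arXiv:2607.28949.

\bibitem{BL} M.~Belolipetsky and A.~Lubotzky, \emph{Finite groups and hyperbolic manifolds}, Invent. Math. 162 (2005), 459--472.

\bibitem{BHW} N.~Bergeron, F.~Haglund and D.~T. Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. (2) 83 (2011), 431--448.

\bibitem{CRZ} S.~Chagas, \'A.~del R\'io and P.~Zalesskii, \emph{Arithmetic lattices of $\mathrm{SO}(1,n)$ and units of group rings}, arXiv:2302.09375.

\bibitem{CLR} D.~Cooper, D.~D. Long and A.~W. Reid, \emph{Essential closed surfaces in bounded $3$-manifolds}, J. Amer. Math. Soc. 10 (1997), 553--563.

\bibitem{HW} F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{KM} D.~A. Kazhdan and G.~A. Margulis, \emph{A proof of Selberg's hypothesis}, Mat. Sb. 75 (1968), 163--168.

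\bibitem{Lub} A.~Lubotzky, \emph{Free quotients and the first Betti number of some hyperbolic manifolds}, Transform. Groups 1 (1996), 71--82.

\bibitem{MW} D.~B. McReynolds and B.~Wen, \emph{Hidden symmetries and finite covers of arithmetic orbifolds}, arXiv:2612.29434.

\bibitem{MO} A.~Minasyan and D.~Osin, \emph{Normal automorphisms of relatively hyperbolic groups}, Trans. Amer. Math. Soc. 362 (2010), 6079--6103.

\bibitem{Ser} H.~Servatius, \emph{Automorphisms of graph groups}, J. Algebra 126 (1989), 34--60.

\bibitem{Shep} S.~Shepherd, \emph{Imitator homomorphisms for special cube complexes}, Trans. Amer. Math. Soc. 376 (2023), 599--641.

\bibitem{Wang} H.-C. Wang, \emph{On a maximality property of discrete subgroups with fundamental domain of finite measure}, Amer. J. Math. 89 (1967), 124--132.

\bibitem{Weh} B.~A.~F. Wehrfritz, \emph{Infinite Linear Groups}, Springer, 1973.

\bibitem{Wise} D.~T. Wise, \emph{The Structure of Groups with a Quasiconvex Hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

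\bibitem{WW} D.~T. Wise and D.~J. Woodhouse, \emph{A cubical flat torus theorem and the bounded packing property}, Israel J. Math. 217 (2017), 263--281.

\end{thebibliography}

\end{document}
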